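\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Transcendental Brauer groups of diagonal quartic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gvirtz and Skorobogatov determined the $2$-primary transcendental Brauer group, over $\Q$ and $\Q(i)$, of every diagonal quartic surface with rational coefficients. We give a short proof of their theorem which needs no computer. It applies to arbitrary coefficients in any number field in which neither $2$ nor $-2$ is a square.
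\end{abstract}

\tableofcontents

\section*{Introduction}

Diagonal quartics are among the few K3 surfaces whose Brauer groups are known explicitly. For a number field $K$ and $a_0,\dots,a_3\in K^\times$, let $X=[a_0,a_1,a_2,a_3]$ denote the surface
$$a_0x_0^4+a_1x_1^4+a_2x_2^4+a_3x_3^4=0$$
in $\mathbb P^3_K$. Write $\ov X$ for its base change to $\ov K$ and $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(\ov X)$. The quotient $\Br(X)/\Br_1(X)$ is the {\em transcendental Brauer group}.

The group $\Br_1(X)$ modulo constants was computed by Bright \cite{B}. For $K=\Q$, Ieronymou \cite{I} found a sufficient condition for the transcendental Brauer group to have no $2$-torsion. Ieronymou, Skorobogatov and Zarhin \cite{ISZ} bounded the order of this group, and Ieronymou and Skorobogatov \cite{IS} determined its odd part. The $2$-primary part was finally determined by Gvirtz and Skorobogatov \cite{GS}. Their proof runs through a list of surfaces and calculates, with Magma, maps between cohomology groups of finite groups with coefficients in the dual of the Picard lattice and in its discriminant group. We know of no other proof in the literature.

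As in \cite{GS}, two diagonal quartics are {\em equivalent} over $K$ if their coefficients agree up to order, up to a common factor in $K^\times$, and up to individual factors in $K^{\times4}$.

\medskip
\noindent{\bf Main theorem.} {\em Let $K$ be a number field in which neither $2$ nor $-2$ is a square, and let $X$ be a diagonal quartic surface over $K$. The $2$-primary subgroup of $\Br(X)/\Br_1(X)$ is $\Z/2$ if $X$ is equivalent over $K$ to $[1,1,2,-2]$ or to $[1,1,8,-8]$. In all other cases it is zero.}
\medskip

If $i\in K$, the two surfaces are equivalent because $-4=(1+i)^4$. Hence the cases $K=\Q(i)$ and $K=\Q$ give parts (1) and (2) of the main theorem of \cite{GS}. The proof has three steps.

\smallskip
(a) Let $M$ be $\HH^2(\ov X,\Z_2(1))$ modulo the hyperplane class, and let $T\subset M$ be the transcendental lattice. The group we want is dual to the image of $T$ in the Galois coinvariants of $M$. So it vanishes exactly when every element of $T$ is a sum of elements $\gamma f-f$, with $f\in M$ and $\gamma\in\Gal(\ov K/K)$.

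(b) The lattice $M$ consists of the $\Z_2$-valued functions on $(\Z/4)^3$ whose Fourier expansion involves only $21$ given characters. Over $K(i)$ the Galois action is diagonal in these characters.

(c) Vanishing is proved by writing down suitable functions $f$. That they lie in $M$ is a congruence modulo $2$ or $4$. Non-vanishing for the two exceptional surfaces comes from a linear form in four values of $f$.

\smallskip
No cohomology of finite groups has to be computed. We do not need a basis of the Picard lattice, the fact that lines generate it over $\Z$, its discriminant group, or Bright's tables. Jacobi sums and the quartic and octic reciprocity laws are not needed either: the Galois action on $T$ is determined, to the required precision, by the integrality of one function and by Kummer theory.

Apart from standard facts on \'etale cohomology, K3 surfaces and number fields, the only input is Pham's description \cite{Ph} of the homology of an affine Fermat surface. The idea of applying it to Brauer groups comes from \cite{GS}. So do the treatment of complex conjugation and of twists, and the plan of dealing with $\Q(i)$ before $\Q$. The model in (b) is a form of results of Looijenga \cite{L} and of Degtyarev and Shimada \cite[\S4]{DS}. Step (a) is a dual version of the descent criterion of \cite{CTS} and \cite[\S1.1]{GS}. The new part is the use of coinvariants in this model, that is, Section 3. We do not reprove the other results of \cite{GS}, which concern surfaces of arbitrary degree and the structure of the full Brauer group as an extension.

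Sections 1, 2 and 3 carry out steps (a), (b) and (c), respectively. Number fields are subfields of $\ov\Q\subset\CC$. We write $\Ga_K=\Gal(\ov\Q/K)$, $k=\Q(i)$ and $\OO=\Z_2[i]$, and denote complex conjugation by $c\in\Ga_\Q$.

\section{Cohomological tools}

Let $X$ be a diagonal quartic over a number field $K$. Since $X$ is a K3 surface, $H=\HH^2(\ov X,\Z_2(1))$ is a free $\Z_2$-module of rank $22$, on which the cup-product is a perfect $\Ga_K$-invariant pairing. Let $L\in H$ be the hyperplane class, and let $T\subset H$ be the orthogonal complement of $\Pic(\ov X)$. Put
$$M=H/\Z_2L,\qquad J=\sum_{\gamma\in\Ga_K}(\gamma-1)M.$$
As $L^2=4$, the submodule $L^\perp$ maps injectively to $M$. In particular we can regard $T$ as a submodule of $M$. Suppose that $x+aL\in H$, where $x\in T\otimes\Q_2$ and $a\in\Q_2$. Intersecting with a line on $\ov X$ gives $a\in\Z_2$, and so $x\in T$. Therefore $M$ and $M/T$ are torsion-free.

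\begin{prop}\label{dual}
The $2$-primary subgroup of $\Br(X)/\Br_1(X)$ is isomorphic to $\Hom_{\Z_2}(T/(T\cap J),\Q_2/\Z_2)$.
\end{prop}

\begin{proof}
Write $\mu=\Q_2/\Z_2(1)$ and $N^\vee=\Hom_{\Z_2}(N,\Q_2/\Z_2)$. By the Kummer sequence, $\HH^2(X,\mu)$ surjects onto the $2$-primary subgroup of the torsion group $\Br(X)$. So we must find the image of the composition
$$\HH^2(X,\mu)\longrightarrow\HH^2(\ov X,\mu)^{\Ga_K}\longrightarrow\Br(\ov X).$$
We have $\HH^1(\ov X,\mu)=0$. We also have $\HH^3(K,\mu)=0$, since $\HH^3(K,\ov K^\times)=0$ for a number field and $\ov K^\times/\mu$ is uniquely $2$-divisible. By the Hochschild--Serre spectral sequence the first map is surjective.

Poincar\'e duality identifies $\HH^2(\ov X,\mu)$ with $H^\vee$. The kernel of the map from this group to $\Br(\ov X)$ is $\Pic(\ov X)\otimes\Q_2/\Z_2$, which is the annihilator of $T$. Thus the required image is that of the restriction map $(H/I)^\vee\to T^\vee$, where $I=\sum_\gamma(\gamma-1)H$. This image is $(T/(T\cap I))^\vee$. Both $T$ and $I$ lie in $L^\perp$, so $T\cap I=T\cap J$.
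\end{proof}

\section{The Fermat quartic surface}

Until \S\ref{twists}, the modules $H$, $M$, $T$ are those of the surface $F=[1,1,1,1]$ over $\Q$.

\subsection{Cohomology classes as functions}

Let $G$ be the quotient of $(\Z/4)^4$ by the subgroup generated by $(1,1,1,1)$, with standard generators $e_0,\dots,e_3$. An element $n=(n_0,\dots,n_3)$ of $G$ acts on $\ov F$ by $x_j\mapsto i^{n_j}x_j$. The characters of $G$ are $\chi_l(n)=i^{\sum l_jn_j}$, where $l\in(\Z/4)^4$ and $\sum l_j=0$. Call $l$ {\em admissible} if no $l_j$ is zero. There are $21$ admissible vectors: $\pm(1,1,1,1)$, the vector $(2,2,2,2)$, the six permutations of $(1,1,3,3)$, and the twelve permutations of $(1,3,2,2)$.

For $m\in\Z/4$ put $C(m)=\re i^m$, $S(m)=\im i^m$ and $A(m)=C(m)+S(m)$:
$$\begin{array}{c|rrrr}
m&0&1&2&3\\ \hline
C&1&0&-1&0\\
S&0&1&0&-1\\
A&1&1&-1&-1
\end{array}$$
All three functions change sign under $m\mapsto m+2$. The integrality of the functions in Section 3 will follow from the congruences
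\begin{equation}\label{par}
S(m)\equiv m,\qquad C(m)\equiv m+1,\qquad A(m)\equiv1\pmod2
\end{equation}
and
\begin{equation}\label{signs}
s_1+s_2+s_3+s_4\equiv1-s_1s_2s_3s_4\pmod4\qquad\text{for }s_1,\dots,s_4\in\{\pm1\}.
\end{equation}

The letter $n$ always denotes the variable in $G$. Put
$$|n|=n_0+n_1+n_2+n_3,\qquad \e=(-1)^{|n|},\qquad r_j=|n|-2(n_0+n_j)\quad(j=1,2,3),$$
so that $|n|$ and $r_j$ are homomorphisms $G\to\Z/4$. Let $V$ be the space of functions $G\to\Q_2$ spanned by the real and imaginary parts of the admissible characters. Then $V=V_T\oplus V_+\oplus V_-$, where the summands, of dimensions $2$, $7$ and $12$, are
\begin{align*}
V_T&=\langle C(|n|),\ S(|n|)\rangle,\\
V_+&=\langle \e,\ C(r_j),\ S(r_j)\ :\ j=1,2,3\rangle,\\
V_-&=\langle \e C(n_j-n_m),\ \e S(n_j-n_m)\ :\ 0\le j<m\le3\rangle.
\end{align*}
We write $f=f_T+f_++f_-$ accordingly. For $u\in G$ let $\theta_u$ be the translation operator, $(\theta_uf)(n)=f(n+u)$.

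Let $U\subset F(\CC)$ be the affine surface $x_1^4+x_2^4+x_3^4=-1$. Let $\Sigma\subset U$ be the set of points each of whose coordinates lies on one of the two rays $\R_{\ge0}\,e^{\pm\pi i/4}$. The functions $s_j=\sqrt2\,\im x_j$ identify $\Sigma$ with the $2$-sphere $s_1^4+s_2^4+s_3^4=1$ in $\R^3$. Fix an orientation of $\Sigma$. Pham's theorem (\cite[Thm.~1]{Ph}, see also \cite[Thm.~2.1]{DS}) is the following statement.

\smallskip
{\em The $\Z[G]$-module $\HH_2(U,\Z)$ is generated by $[\Sigma]$. The annihilator of $[\Sigma]$ is generated by the norm elements of the subgroups $\langle e_1\rangle$, $\langle e_2\rangle$, $\langle e_3\rangle$.}

\begin{prop}\label{model}
One can identify $M$ with the lattice of all $\Z_2$-valued functions in $V$, so that pull-back by $u\in G$ is $\theta_u$ and complex conjugation acts by $(cf)(n)=f(-n)$.
\end{prop}

\begin{proof}
The complement of $U$ in $F(\CC)$ is a smooth connected plane section. By the Gysin sequence, the image $P$ of $\HH_2(U,\Z)$ in $\HH_2(F(\CC),\Z)$ is the group of classes orthogonal to this curve, a direct summand of rank $21$. By Pham's theorem the classes $n_*[\Sigma]$ generate $P$. Moreover, $\chi_l$ occurs in $P\otimes\CC$ at most once, and only if $l_1,l_2,l_3\ne0$. By the symmetry of $F$ we must also have $l_0\neq0$. Counting dimensions, we see that the characters which occur are exactly the admissible ones. Hence the map sending $\varphi$ to the function $n\mapsto\varphi(n_*[\Sigma])$ identifies $\Hom(P,\Q_2)$ with $V$, and $\Hom(P,\Z_2)$ with the $\Z_2$-valued functions in $V$.

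By the comparison theorem, $H=\Hom(\HH_2(F(\CC),\Z),\Z_2(1))$, compatibly with $G$ and $c$. Restriction to $P$ gives $M=\Hom(P,\Z_2(1))$. Choosing a generator of $\Z_2(1)$ we obtain the required identification, and pull-back by $u$ is clearly $\theta_u$. Complex conjugation is the antipodal map of $\Sigma$, so it sends $n_*[\Sigma]$ to $-(-n)_*[\Sigma]$. It acts on $\Z_2(1)$ by $-1$, and the two signs cancel.
\end{proof}

\subsection{Lines and the transcendental lattice}

The eigenvectors used in the next proof are well known, see \cite{SSvL}.

\begin{lem}\label{lines}
We have $T=M\cap V_T$. An element $\gamma\in\Ga_k$ acts trivially on $V_+$, and acts on $V_-$ by the sign $\gamma(\sqrt2)/\sqrt2$.
\end{lem}

\begin{proof}
Let $\zeta=(1+i)/\sqrt2$. For $r,s\in\Z/4$ let $\Lambda_{r,s}\subset\ov F$ be the line $x_1=\zeta i^rx_0$, $x_3=\zeta i^sx_2$. These lines have self-intersection $-2$, and two distinct ones meet exactly when they have the same $r$ or the same $s$. For $a,b\in\{1,2,3\}$ put
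$$D=\sum_{r,s}i^{ar+bs}\Lambda_{r,s}\in H\otimes\Q_2(i).$$
Then $D\cdot L=0$ and $D\cdot\Lambda_{0,0}=-2-1-1\ne0$. So $D$ has non-zero image in $V\otimes\Q_2(i)$. It is an eigenvector of $G$ with character $(-a,a,-b,b)$. If $\gamma\in\Ga_k$ fixes $\sqrt2$, it fixes $D$. Otherwise it sends $\Lambda_{r,s}$ to $\Lambda_{r+2,s+2}$, and so multiplies $D$ by $(-1)^{a+b}$.

Permuting the coordinates we obtain all $19$ characters of $V_+\oplus V_-$, and $a+b$ is odd exactly for those of $V_-$. This proves the second statement. The Picard number of $\ov F$ is at most $20$, so the image of $\Pic(\ov F)$ spans $V_+\oplus V_-$. Thus $T\otimes\Q_2$ is a $G$-stable complement to this space, and must be $V_T$. Since $M/T$ is torsion-free, $T=M\cap V_T$.
\end{proof}

For $z\in\Q_2(i)$ let $t(z)\in V_T$ be the function $\re(z\,i^{|n|})$. For example,
$$C(|n|)=t(1),\qquad S(|n|)=t(-i),\qquad A(|n|)=t(1-i).$$
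We use $t$ to make $V_T$ a vector space over $\Q_2(i)$. Then $T=t(\OO)$, the operator $\theta_u$ acts on $V_T$ as $i^{|u|}$, and $c\,t(z)=t(\bar z)$.

Let $\delta=\frac1{64}\sum_l\chi_l$ be the characteristic function of $0\in G$, and put
$$h=\prod_{j=0}^3(1-\theta_{e_j})\,\delta=\frac1{64}\sum_l\prod_{j=0}^3(1-i^{l_j})\,\chi_l.$$
This function takes integer values and involves only admissible characters, so $h\in M$. The product $\prod_j(1-i^{l_j})$ equals $-4$ for $l=\pm(1,1,1,1)$, and equals $8$ for the permutations of $(1,3,2,2)$. Hence
\begin{equation}\label{h}
h_T=t(-1/8),\qquad h_-=\frac\e4\sum_{j<m}C(n_j-n_m).
\end{equation}

\begin{lem}\label{proj}
The image of $M$ under $f\mapsto f_T$ is $\frac18T$.
\end{lem}

\begin{proof}
The projections of $h$ and its translates generate $\frac18T$. Conversely, the operator $\prod_{j=1}^3(1-\theta_{e_0+e_j})$ preserves $M$, kills $V_+\oplus V_-$, and acts on $V_T$ as $8$. So $8f_T\in T$ for all $f\in M$.
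\end{proof}

\subsection{The Galois representation}

The action of $\Ga_k$ commutes with that of $G$. So $\Ga_k$ acts on $T$ by a character $\lambda\colon\Ga_k\to\OO^\times$. The cup-product on $T$ is non-degenerate and invariant under multiplication by $i$, hence is a non-zero multiple of the norm form. It follows that $\lambda\bar\lambda=1$.

The character $\lambda$ was computed in \cite{PSD} by means of Jacobi sums. We need only the following fact (compare \cite[\S3.2]{GS}), which we prove directly. Define $\kappa\colon\Ga_k\to\Z/4$ by $\gamma(\sqrt[4]2)=i^{\kappa(\gamma)}\sqrt[4]2$.

\begin{prop}\label{lambda}
For $\gamma\in\Ga_k$, the element $\lambda(\gamma)-1$ lies in $4\OO^\times$ if $\kappa(\gamma)$ is odd, in $8\OO^\times$ if $\kappa(\gamma)=2$, and in $16\OO$ if $\kappa(\gamma)=0$.
\end{prop}

\begin{proof}
The function $h-\gamma h$ is $\Z_2$-valued. By Lemma \ref{lines} and (\ref{h}) it equals $t((\lambda(\gamma)-1)/8)$ if $\kappa(\gamma)$ is even, and $t((\lambda(\gamma)-1)/8)+2h_-$ if $\kappa(\gamma)$ is odd. By (\ref{par}),
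$$4h_-\equiv\sum_{j<m}(1+n_j+n_m)\equiv|n|\equiv t(-i)\pmod2.$$
Therefore
\begin{equation}\label{mod8}
\lambda\equiv1+4i\kappa\pmod8.
\end{equation}
Write $\lambda=x+iy$. By (\ref{mod8}), $\nu=y/4\bmod4$ is a homomorphism $\Ga_k\to\Z/4$, and $\nu\equiv\kappa\bmod2$. We claim that $\nu=\pm\kappa$.

By Kummer theory there is $d\in k^\times$ such that $\gamma(\sqrt[4]d)=i^{\nu(\gamma)}\sqrt[4]d$. The surface $F$ has good reduction at odd primes, so $\nu$ is unramified outside $1+i$. Since $\Z[i]$ is a principal ideal domain, we can take $d=i^a(1+i)^b$ with $0\le a,b\le3$. The congruence $\nu\equiv\kappa\bmod2$ says that $d\in2k^{\times2}=ik^{\times2}$. So $a$ is odd and $b$ is even, that is, $d\in\{\pm i,\pm2\}$. Next, $\lambda(c\gamma c)=\ov{\lambda(\gamma)}$ gives $\nu(c\gamma c)=-\nu(\gamma)$. As $\nu$ takes odd values, $k(\sqrt[4]d)$ is not abelian over $\Q$. This excludes $d=\pm i$. Finally, $-2$ and $2^{-1}$ differ by the fourth power $-4$, and the claim follows.

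If $\kappa(\gamma)$ is odd, the proposition follows from (\ref{mod8}). If $\kappa(\gamma)$ is even, then $y\equiv4\kappa(\gamma)\bmod16$ by the claim. From $(1-x)(1+x)=y^2$ and $1+x\equiv2\bmod8$ we get $x\equiv1\bmod32$. Hence $\lambda(\gamma)-1\equiv4i\kappa(\gamma)\bmod16$.
\end{proof}

\subsection{Diagonal quartic surfaces}\label{twists}

Let $X=[a_0,a_1,a_2,a_3]$ be defined over $K$, and choose $\alpha_j\in\ov\Q$ with $\alpha_j^4=a_j$. The isomorphism $\ov X\to\ov F$ given by $x_j\mapsto\alpha_jx_j$ identifies the lattices $T\subset M$ of the two surfaces. For $\gamma\in\Ga_K$ define $u=u(\gamma)\in G$ by $\gamma(\alpha_j)=i^{u_j}\alpha_j$. Transported to $F(\ov\Q)$, the action of $\gamma$ on $X(\ov\Q)$ becomes $(x_j)\mapsto(i^{-u_j}\gamma(x_j))$. So the action of $\gamma$ on $M$ attached to $X$ is the action attached to $F$ followed by $\theta_u$.

From now on we use the action attached to $X$. For $\gamma\in\Ga_{K(i)}$ it is
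\begin{equation}\label{action}
\gamma f=\theta_{u(\gamma)}\bigl(\lambda(\gamma)f_T+f_++(-1)^{\kappa(\gamma)}f_-\bigr).
\end{equation}
We call $(\kappa(\gamma),u(\gamma))$ the {\em type} of $\gamma$. The type is a homomorphism $\Ga_{K(i)}\to\Z/4\times G$. Permuting the coefficients of $X$ permutes the coordinates of $u(\gamma)$.

\section{Main theorem}

Throughout this section neither $2$ nor $-2$ is a square in $K$. Equivalently, $\sqrt2\notin K(i)$, so $\kappa$ maps $\Ga_{K(i)}$ onto $\Z/4$. Fix $g\in\Ga_{K(i)}$ with $\kappa(g)=1$, and put $\lambda_g=\lambda(g)\in1+4\OO^\times$. By Proposition \ref{dual} we have to compute $T/(T\cap J)$.

\subsection{Reduction to one type of Galois element}

\begin{lem}\label{even}
{\rm (i)} We have $2T\subset J$.

{\rm (ii)} If $\Ga_{K(i)}$ has an element of type $(2,0)$, then $T\subset J$.

{\rm (iii)} An element of type $(0,v)$ acts on $M/2T$ as $\theta_v$.
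\end{lem}

\begin{proof}
If $\gamma$ has type $(0,0)$ or $(2,0)$, then $(\gamma-1)M=\frac18(\lambda(\gamma)-1)T$ by (\ref{action}) and Lemma \ref{proj}. For $\gamma=g^4$ this gives (i), since $\lambda_g^4-1\in16\OO^\times$. Together with Proposition \ref{lambda} it also gives (ii). If $\gamma$ has type $(0,v)$ and $f\in M$, then $\gamma f-\theta_vf=(\lambda(\gamma)-1)\theta_vf_T$ lies in $16\cdot\frac18T=2T$.
\end{proof}

Call $u\in G$ a {\em root} if $u=e_j-e_m$ for some $j\ne m$.

\begin{prop}\label{root}
If $\Ga_{K(i)}$ has an element $\gamma$ of type $(1,u)$, where $u$ is not a root, then $T\subset J$.
\end{prop}

\begin{proof}
Suppose first that $|u|=0$. If all the $u_j$ have the same parity, then $2u=0$ in $G$, and Lemma \ref{even} (ii) applies to $\gamma^2$. Otherwise two coordinates are even and two are odd. They are not all distinct, since $0+1+2+3\neq0$ in $\Z/4$. After subtracting a multiple of $(1,1,1,1)$, two coordinates are zero and the other two are odd with sum zero. Then $u$ is a root, contrary to the assumption.

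Now suppose that $|u|\ne0$. We define a function $f$ as follows.
\begin{itemize}
\item If $|u|$ is odd, then again the coordinates are not all distinct, say $u_0=u_1$. Put
$$f=\tfrac12\bigl(A(|n|)+\e A(n_0-n_1)\bigr).$$
\item If $|u|=2$ and $u_0+u_j$ is odd for some $j$, then $r_j(u)=0$. Put
$$f=\tfrac12\bigl(S(|n|)+S(r_j)\bigr).$$
\item If $|u|=2$ and all the $u_j$ have the same parity, then $u=2e_0$ up to a permutation. Put
$$f=\tfrac12\bigl(S(|n|)+\e S(n_0-n_1)+\e S(n_0-n_2)+\e S(n_0-n_3)\bigr).$$
\end{itemize}
In each case $f\in M$ by (\ref{par}), and $\gamma$ fixes every term except the first by (\ref{action}). Thus $(\gamma-1)f=(i^{|u|}\lambda(\gamma)-1)f_T$. Here $f_T=t(1/(1+i))$ if $|u|$ is odd, and $f_T=t(-i/2)$ if $|u|=2$. Since $\lambda(\gamma)\equiv1\bmod4$, we get $(\gamma-1)f=t(z)$ with $z\in\OO^\times$. The module $(\gamma-1)M$ is stable under translations, so it contains $T$.
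\end{proof}

It remains to treat the case when $u(g)$ is a root. Put
$$p=n_0-n_1,\qquad q=n_0-n_3,\qquad \psi=\frac\e2\bigl(A(p)+A(q)\bigr)\in M.$$

\begin{lem}\label{key}
Suppose that $u(g)=e_2-e_3$. Then $(1+i)T\subset J$, so that $T/(T\cap J)$ has order at most $2$. If $\psi\in J$, then $T\subset J$.
\end{lem}

\begin{proof}
Define $f$ by
$$4f=A(n_0+n_1)A(n_2+n_3)+\e+\e A(n_0-n_1)+\e A(n_3-n_2)+2\e S(q).$$
By the addition formulae for sine and cosine, the first term is $S(|n|)+C(r_1)$, so $f\in V$. The first four terms are signs. Since $A(a+b)A(a-b)=(-1)^b$, their product is $\e(-1)^{n_1+n_2}=(-1)^q$. By (\ref{signs}) their sum is $2q$ modulo $4$, and by (\ref{par}) so is the last term. Hence $f\in M$.

By (\ref{action}), $g$ multiplies $S(|n|)$ by $\lambda_g$, and fixes $C(r_1)$, $\e$ and $\e A(n_3-n_2)$. It sends $\e A(p)$ to $-\e A(p)$, and $\e S(q)$ to $-\e S(q+1)=-\e C(q)$. Therefore
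\begin{equation}\label{rel}
(g-1)f=t(z)-\psi,\qquad\text{where }z=-i(\lambda_g-1)/4\in\OO^\times.
\end{equation}
We have $\theta_{e_2}\psi=-\psi$. Applying $1+\theta_{e_2}$ to (\ref{rel}), we find that $(g-1)M$ contains $t((1+i)z)$, and so contains $(1+i)T$. If $\psi\in J$, then (\ref{rel}) gives $t(z)\in J$, and hence $T\subset J$.
\end{proof}

\subsection{The exceptional surfaces}

Let $(b_0,b_1,b_2,b_3)=(1,1,2,\frac12)$. For $w\in\{0,1\}^4$ let $X_w$ be the surface with coefficients $a_j=(-4)^{w_j}b_j$. We also write $w$ for the image of $w$ in $G$. Note that $X_{e_3}=[1,1,2,-2]$, and that $X_{e_2}=[1,1,-8,\frac12]$ is equivalent to $[1,1,8,-8]$.

The surface $X_w$ is defined over $\Q$. Take $\alpha_j=(1+i)^{w_j}b_j^{1/4}$ with $b_j^{1/4}>0$. Then $u(\gamma)=\kappa(\gamma)(e_2-e_3)$ for $\gamma\in\Ga_k$, so Lemma \ref{key} applies to $X_w$. We also have $u(c)=-w$, so complex conjugation acts by the operator
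$$(\tau f)(n)=f(w-n).$$
By Lemma \ref{even} (iii), applied over $\Q$, the group $\Ga_\Q$ acts on $M/2T$ through $\Gal(k(\sqrt[4]2)/\Q)$. This group of order $8$ is generated by $g$ and $c$, and $\Ga_K$ surjects onto it if $i\notin K$. In view of Lemma \ref{even} (i), for the surface $X_w$ over $K$ we obtain
\begin{equation}\label{Jw}
J\subset2T+(g-1)M+(\tau-1)M,\qquad\text{with equality if }i\notin K.
\end{equation}

\begin{prop}\label{exist}
If $X=X_w$ with $w=e_2$ or $w=e_3$, then $T/(T\cap J)\cong\Z/2$.
\end{prop}

\begin{proof}
By Lemma \ref{key} it suffices to find a linear form $\xi\colon V\to\Q_2$ which is integral on $J$ but not on $T$. We start from the form
$$\eta(f)=f(0)+f(-e_0)-f(w)-f(w+e_0).$$
It is integral on $M$, and $\eta\circ\tau=-\eta$. On a character $\chi$ it takes the value
\begin{equation}\label{eta}
\eta(\chi)=\bigl(1+\chi(-e_0)\bigr)\bigl(1-\chi(w+e_0)\bigr).
\end{equation}

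By (\ref{action}), $g$ is diagonal in the basis of admissible characters, so $V=V^g\oplus(g-1)V$. The characters fixed by $g$ are those of $V_+$ with $l_2=l_3$ and those of $V_-$ with $l_2=l_3+2$, namely
$$(2,2,2,2),\qquad\pm(1,1,3,3),\qquad\pm(2,2,1,3).$$
The second factor in (\ref{eta}) vanishes for $\pm(1,1,3,3)$, and the first factor vanishes for the others. Thus $\eta(V^g)=0$, and there is a unique linear form $\xi$ with
$$\xi(V^g)=0,\qquad\xi\circ(g-1)=\eta.$$

We claim that also $\xi\circ(\tau-1)=\eta$. From (\ref{action}) and $\bar\lambda_g=\lambda_g^{-1}$ we get $\tau g=g^{-1}\tau$ on $V$. So $\tau$ preserves $V^g$, and both sides of the claim vanish there. Moreover $\tau(g-1)=-(g-1)\tau g$, whence
$$\xi\bigl((\tau-1)(g-1)f\bigr)=-\eta(\tau gf)-\eta(f)=\eta\bigl((g-1)f\bigr)$$
for all $f\in V$. This proves the claim. Hence $\xi$ is integral on $(g-1)M+(\tau-1)M$.

Finally, (\ref{eta}) gives $\eta(t(z))=\re(2(1-i)z)$, so that
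$$\xi(t(z))=\re(\beta z),\qquad\text{where }\beta=\frac{2(1-i)}{\lambda_g-1}\in\frac{1-i}2\,\OO^\times=\frac{1-i}2+\OO.$$
Thus $\xi$ is integral on $2T$, and so on $J$ by (\ref{Jw}). But $\xi(t(1))\in\frac12+\Z_2$.
\end{proof}

To finish the proof of the main theorem we must show that $T\subset J$ for every surface not equivalent to one of these two.

\subsection{The case $i\in K$}

\begin{theo}\label{withi}
Suppose that $i\in K$ and $T\not\subset J$. Then, after permuting the coefficients of $X$ and dividing them by $a_0$, we have $a_j/b_j\in K^{\times4}$ for all $j$. In particular, $X$ is equivalent to $[1,1,2,-2]$.
\end{theo}

\begin{proof}
By Proposition \ref{root} we can assume that $u(g)=e_2-e_3$. We claim that $u(\gamma)=0$ for every $\gamma\in\Ga_K$ with $\kappa(\gamma)=0$. If not, there is an element $\gamma$ of type $(0,v)$ with $v$ of order $2$. By Proposition \ref{root}, $u(\gamma g)=v+e_2-e_3$ is a root, so $|v|=0$. Therefore $v$ is one of
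$$(0,0,2,2),\qquad(0,2,0,2),\qquad(2,0,0,2).$$
In the first case $\gamma g^2$ has type $(2,0)$, which contradicts Lemma \ref{even} (ii). The other two cases are exchanged by transposing $a_0$ and $a_1$, so let $v=(0,2,0,2)$. Consider
$$f=\frac\e4\bigl(1+A(p)+A(q)+A(p-q)\bigr)+\frac18\bigl(1+(-1)^p\bigr)\bigl(1-(-1)^q\bigr)A(|n|).$$
The second summand equals $\frac18(A(|n|)+A(r_1)-A(r_3)-A(-r_2))$, so $f\in V$. This summand is $\pm\frac12$ when $p$ is even and $q$ is odd, and is zero otherwise. The product $A(p)A(q)A(p-q)$ depends only on the parities of $p$ and $q$, and it is $-1$ exactly when $p$ is even and $q$ is odd. So $f\in M$ by (\ref{signs}).

Translation by $v$ adds $2$ to both $p$ and $q$, and preserves $|n|$. Hence $(1-\theta_v)f=\psi$. By Lemma \ref{even} (i) and (iii) we get $\psi\in J$, which contradicts Lemma \ref{key}. The claim is proved.

It follows that $u(\gamma)=\kappa(\gamma)(e_2-e_3)$ for all $\gamma\in\Ga_K$. If we normalise $a_0=\alpha_0=1$, this says that each $\alpha_j/b_j^{1/4}$ is fixed by $\Ga_K$. So $a_j/b_j\in K^{\times4}$. The last statement follows because $-4\in K^{\times4}$.
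\end{proof}

\subsection{The case $i\notin K$}

\begin{theo}\label{withouti}
Suppose that $i\notin K$ and $T\not\subset J$. Then $X$ is equivalent to $[1,1,2,-2]$ or to $[1,1,8,-8]$.
\end{theo}

\begin{proof}
Replacing $K$ by $K(i)$ can only make $J$ smaller. So by Theorem \ref{withi} we can assume that each $a_j/b_j$ is a fourth power in $K(i)$. Let $\beta\in K(i)^\times$ satisfy $\beta^4\in K$, and let $\beta'$ be its conjugate over $K$. Then $\beta'/\beta$ is a power of $-i=(1-i)/(1+i)$, so $\beta\in(1+i)^mK^\times$ and $\beta^4\in(-4)^mK^{\times4}$ for some $m$. Hence we can assume that $X=X_w$. Then equality holds in (\ref{Jw}).

Suppose that $|w|$ is even. Let $\phi=S$ if $|w|=0$ in $\Z/4$, and let $\phi=C$ if $|w|=2$. Then $\tau$ sends $\phi(|n|)$ to $-\phi(|n|)$. As $r_2(w)$ is even, $\tau$ sends $\phi(r_2)$ to $\pm\phi(r_2)$, while $g$ sends it to $-\phi(r_2)$. So one of $\tau$ and $g\tau$, call it $\sigma$, fixes $\phi(r_2)$. By (\ref{par}) the function
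$$f=\tfrac12\bigl(\phi(|n|)+\phi(r_2)\bigr)$$
lies in $M$. The element $(1-\sigma)f$ of $J$ is either $\phi(|n|)$ or $\frac12(1+\lambda_g)\phi(|n|)$. In both cases it lies in $t(\OO^\times)$. Since $(1+i)T\subset J$, we get $T\subset J$, a contradiction.

Thus $|w|$ is odd. Multiplying all the coefficients by $-4$ if necessary, we can assume that $w=e_j$ for some $j$. The surfaces $X_{e_0}$ and $X_{e_1}$ are equivalent, so it remains to exclude $w=e_0$. In this case $\tau$ replaces $\e$, $p$, $q$ by $-\e$, $1-p$, $1-q$. By (\ref{par}) the function
$$f=\frac\e2\bigl(S(p)+S(q)+S(p-q)\bigr)$$
lies in $M$. Since $S(1-m)=C(m)$, we have
$$\tau f=-\frac\e2\bigl(C(p)+C(q)-S(p-q)\bigr).$$
Hence $\psi=(1-\tau)f\in J$, which contradicts Lemma \ref{key}.
\end{proof}

The main theorem follows from Propositions \ref{dual} and \ref{exist} and Theorems \ref{withi} and \ref{withouti}.

\begin{thebibliography}{SSvL}

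\bibitem[B]{B} M.~Bright. {\em Computations on diagonal quartic surfaces.} PhD thesis, University of Cambridge, 2002.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.\,N.~Skorobogatov. Descente galoisienne sur le groupe de Brauer. {\em J. reine angew. Math.} {\bf 682} (2013), 141--165.

\bibitem[DS]{DS} A.~Degtyarev and I.~Shimada. On the topology of projective subspaces in complex Fermat varieties. {\em J. Math. Soc. Japan} {\bf 68} (2016), 975--996.

\bibitem[GS]{GS} D.~Gvirtz and A.\,N.~Skorobogatov. Cohomology and the Brauer groups of diagonal surfaces. {\em Duke Math. J.} {\bf 171} (2022), 1299--1347. arXiv:1905.11869.

\bibitem[I]{I} E.~Ieronymou. Diagonal quartic surfaces and transcendental elements of the Brauer group. {\em J. Inst. Math. Jussieu} {\bf 9} (2010), 769--798.

\bibitem[IS]{IS} E.~Ieronymou and A.\,N.~Skorobogatov. Odd order Brauer--Manin obstruction on diagonal quartic surfaces. {\em Adv. Math.} {\bf 270} (2015), 181--205. Corrigendum, ibid. {\bf 307} (2017).

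\bibitem[ISZ]{ISZ} E.~Ieronymou, A.\,N.~Skorobogatov and Yu.\,G.~Zarhin. On the Brauer group of diagonal quartic surfaces. {\em J. London Math. Soc.} {\bf 83} (2011), 659--672.

\bibitem[L]{L} E.~Looijenga. Fermat varieties and the periods of some hypersurfaces. {\em Adv. Stud. Pure Math.} {\bf 58} (2010), 47--67.

\bibitem[Ph]{Ph} F.~Pham. Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales. {\em Bull. Soc. Math. France} {\bf 93} (1965), 333--367.

\bibitem[PSD]{PSD} R.\,G.\,E.~Pinch and H.\,P.\,F.~Swinnerton-Dyer. Arithmetic of diagonal quartic surfaces, I. In: {\em $L$-functions and arithmetic (Durham, 1989)}, London Math. Soc. Lecture Note Ser. {\bf 153}, Cambridge University Press, 1991, 317--338.

\bibitem[SSvL]{SSvL} M.~Sch\"utt, T.~Shioda and R.~van Luijk. Lines on Fermat surfaces. {\em J. Number Theory} {\bf 130} (2010), 1939--1963.

\end{thebibliography}

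\end{document}
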